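\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Exposed Fusions and Power Diagrams: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleiner, Moldovanu, Strack, and Whitmeyer used power diagrams to characterize the finitely supported fusions of a measure that uniquely maximize a Lipschitz objective. Their proof rests on a structure theorem for extreme fusions and on strong duality for persuasion problems. This note gives a short proof that needs neither. Its only tools are Jensen's inequality, dominated convergence, and the finite-dimensional minimax theorem, and it does not require the prior to have full support. The method also yields the structure theorem itself, in the form of a necessary and sufficient condition.
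\end{abstract}

\section{Introduction}

This note concerns the set $F_\mu$ of fusions of an absolutely continuous probability measure $\mu$ on a compact, convex subset of $\R^n$, that is, the measures below $\mu$ in the convex order. By the theorems of \citet{blackwell} and \citet{strassen}, these are the distributions of posterior means that signals can generate from the prior $\mu$. A sender who cares only about the posterior mean therefore maximizes a linear functional over $F_\mu$, which is why the extreme and exposed points of this set matter in information design.

On the real line, the extreme points were described by \citet{kms} and \citet{arieli}. \citet*{kmsw}, henceforth KMSW, obtained two results on finitely supported fusions in higher dimensions. The first, Proposition~\ref{prop:extreme} below, says that an extreme fusion splits along a convex partition into pieces with affinely independent supports. The second is their main result, Proposition~\ref{prop:main} below. It says that a fusion is the unique maximizer of some Lipschitz objective exactly when it is pinned down by its support together with a power diagram.

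KMSW use the first result in both directions of the second. They prove it from a decomposition theorem of \citet{cartier}, through a series of lemmas that move mass along spanning trees of recursively defined graphs. Their necessity argument also uses the strong duality theorem of \citet{dk}, which in turn depends on an infinite-dimensional supergradient theorem and on the fact that concavification preserves Lipschitz continuity.

Here two short lemmas replace all of this. Write a power diagram as the collection of regions on which each of finitely many affine functions attains their maximum $p$. Lemma~\ref{lem:cells} shows that a fusion splits along the diagram if and only if it gives $p$ the same integral as $\mu$ does. The proof perturbs one affine piece and differentiates. Lemma~\ref{lem:price} finds such a $p$ for any finitely supported optimal fusion. Duality would supply a convex function that majorizes the objective everywhere, but only agreement with the objective at the support points is needed. The unknowns are then finitely many slopes, and the ordinary minimax theorem provides them.

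Section~\ref{sec:extreme} states the result on extreme points. Sections~\ref{sec:power} and~\ref{sec:main} contain the complete proof of the main result. Section~\ref{sec:gap} sharpens the result on extreme points to an equivalence, which Appendix~\ref{app} derives from Lemma~\ref{lem:cells}.

I know of no proof of Proposition~\ref{prop:main} other than that of KMSW, and I keep their choice of exposing objective. Lemma~\ref{lem:price} could be deduced from \citet{dk}, who build on \citet{kolotilin} and \citet{dm} and who also write prices as upper envelopes of affine functions. The contribution here is its direct proof, in which the Lipschitz constant serves as an exact penalty in the sense of \citet{clarke}. Differentiating a perturbed potential is a familiar device in optimal transport \citep{gangbo}. The principle that a convex function with equal integrals confines the movement of mass underlies the decompositions of martingale transports in \citet{os} and \citet{dt}. \citet{wang} uses the latter decomposition to characterize extreme fusions, including those with infinite support, under a condition on the boundaries of its components. \citet{bourne} and \citet{whitmeyer} study a different convex set, in which the masses of the atoms are fixed and their locations vary, and describe its extreme points by hierarchical power diagrams. Section~\ref{sec:gap} returns to these three papers.

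\subsection{Preliminaries and Notation}

Throughout, $X\subseteq\R^n$ is compact and convex. Measures are finite, nonnegative Borel measures on $X$ unless they are called signed. The restriction of $\mu$ to $A$ is $\mu|_A$, and a nonzero $\mu$ has barycenter $r(\mu)=\int x\dd\mu/\mu(X)\in X$. Absolute continuity refers to Lebesgue measure, and is used only to ensure that hyperplanes are null.

\begin{definition}
A measure $\lambda$ is a \emph{fusion} of $\mu$, written $\lambda\preceq\mu$, if $\int\phi\dd\lambda\le\int\phi\dd\mu$ for every convex $\phi\colon\R^n\to\R$.\footnote{It is standard that testing with all integrable convex functions on $X$ defines the same order.} The set of fusions of $\mu$ is $F_\mu$.
\end{definition}

If $\lambda\preceq\mu$, the two measures give equal integrals to affine functions, and in particular have equal mass. Relations $\lambda_i\preceq\mu_i$ can be summed. Hence Jensen's inequality shows that
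\begin{equation}\label{eq:jensen}
\mu=\mu_1+\dots+\mu_k
\quad\Longrightarrow\quad
\sum_{i\colon\mu_i\ne0}\mu_i(X)\,\delta_{r(\mu_i)}\in F_\mu .
\end{equation}
A point of $F_\mu$ is \emph{extreme} if it is not the midpoint of two distinct points of $F_\mu$. A finite set is \emph{affinely independent} if no nonzero signed measure on it integrates every affine function to zero.

The \emph{minimax theorem} is used in the following form \citep[Corollary~37.3.2]{rockafellar}. If $A$ and $B$ are nonempty, compact, convex subsets of Euclidean spaces, and $f\colon A\times B\to\R$ is continuous and affine in each argument, then $\min_A\max_B f=\max_B\min_A f$.

\section{Extreme Fusions with Finite Support}\label{sec:extreme}

The structure theorem of KMSW reads as follows.

\begin{proposition}\label{prop:extreme}
Let $\mu$ be an absolutely continuous probability measure on $X$. For every finitely supported extreme point $\nu$ of $F_\mu$, the set $X$ can be partitioned into finitely many convex sets $H$, on each of which $\nu|_H\preceq\mu|_H$ and $\supp(\nu|_H)$ is affinely independent.
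\end{proposition}

This proposition plays no part in the proof of the main result below. It is a consequence of Proposition~\ref{prop:hier}, which also identifies the partitions that occur.

\section{Lipschitz-Exposed Fusions}\label{sec:exposed}

\begin{definition}
A fusion $\nu\in F_\mu$ is \emph{Lipschitz-exposed} if, for some Lipschitz function $u\colon X\to\R$, it is the only solution of
\begin{equation}\label{eq:L}
\max_{\lambda\in F_\mu}\int u\dd\lambda. \tag{L}
\end{equation}
\end{definition}

\subsection{Power Diagrams and Their Potentials}\label{sec:power}

\begin{definition}
The \emph{power diagram} of $X$ with distinct sites $s_1,\dots,s_N\in\R^n$ and weights $w_1,\dots,w_N\ge0$ is the family $\PP$ of (possibly empty) cells
\[
P_j=\{x\in X:\ \norm{x-s_j}^2-w_j\le\norm{x-s_l}^2-w_l\ \text{ for all }l\},\qquad j=1,\dots,N.
\]
\end{definition}

Cancelling $\norm{x}^2$ gives the usual description by affine functions \citep{aurenhammer}. With $a_j(x)=2s_j\cdot x-\norm{s_j}^2+w_j$,
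\begin{equation}\label{eq:cells}
P_j=\{x\in X: a_j(x)=p(x)\},\qquad\text{where }p=\max_l a_l .
\end{equation}
Conversely, let $p$ be any maximum of finitely many affine functions, and keep only the highest function of each slope. The sets \eqref{eq:cells} then form a power diagram: take $s_j=\nabla a_j/2$ and $w_j=a_j(0)+\norm{s_j}^2+C$ for a large constant $C$. In either case, call $p$ a \emph{potential} of the diagram.

Let $T$ be the set of points that lie in more than one cell. It is contained in finitely many hyperplanes.

\begin{lemma}\label{lem:cells}
Let $\mu$ be absolutely continuous, let $\PP$ be a power diagram with potential $p$, and let $\lambda\in F_\mu$. Then
\[
\int p\dd\lambda=\int p\dd\mu
\quad\Longleftrightarrow\quad
\lambda|_P\preceq\mu|_P\ \text{ for all }P\in\PP .
\]
When these conditions hold, $\lambda(T)=0$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Since $\mu(T)=0$, we have $\sum_P\lambda(P)=\sum_P\mu(P)=\mu(X)=\lambda(X)$. The cells cover $X$, so $\lambda(T)=0$. As $p$ is affine on each cell, $\int_Pp\dd\lambda=\int_Pp\dd\mu$. Now sum over the cells.

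$(\Rightarrow)$ Fix a cell $P_j$ and a convex $\phi\colon\R^n\to\R$. For $\e>0$, the function
\[
p_\e=\max\{a_1,\dots,a_{j-1},\ a_j+\e\phi,\ a_{j+1},\dots,a_N\}
\]
is convex, so $\int p_\e\dd\lambda\le\int p_\e\dd\mu$. Subtracting the assumed equality gives
\[
\int\frac{p_\e-p}{\e}\dd\lambda\le\int\frac{p_\e-p}{\e}\dd\mu .
\]
The integrand is bounded in absolute value by $\max_X|\phi|$. As $\e\downarrow0$, it converges to the function $g$ that equals $\phi$ on $P_j\setminus T$, equals $\max\{\phi,0\}$ on $P_j\cap T$, and vanishes off $P_j$. Thus $g\ge\phi\mathbf 1_{P_j}$ on $X$, with equality outside the $\mu$-null set $T$. By dominated convergence,
\[
\int_{P_j}\phi\dd\lambda\le\int g\dd\lambda\le\int g\dd\mu=\int_{P_j}\phi\dd\mu. \qedhere
\]
\end{proof}

\subsection{The Main Result}\label{sec:main}

\begin{proposition}\label{prop:main}
Let $\mu$ be an absolutely continuous probability measure on $X$. A finitely supported $\nu\in F_\mu$ is Lipschitz-exposed if and only if, for some power diagram $\PP$ of $X$, it is the unique measure $\lambda$ satisfying
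\begin{equation}\label{eq:C}
\supp\lambda\subseteq\supp\nu
\qquad\text{and}\qquad
\lambda|_P\preceq\mu|_P\ \text{ for all }P\in\PP. \tag{C}
\end{equation}
\end{proposition}

\begin{remark}
This is Proposition~2 of KMSW without their assumption that $\mu$ has full support. They phrase the condition as an implication from \eqref{eq:C} to $\lambda=\nu$. That $\nu$ itself satisfies \eqref{eq:C} is implicit in their statement and is used in Step~1 of their proof. It cannot be omitted, because the implication could then hold vacuously. For instance, let $\mu$ be uniform on $[0,1]$, take the cells $[0,\frac18]$ and $[\frac18,1]$, and let $\nu$ be the midpoint of the fusions $\delta_{1/2}$ and $\frac12(\delta_{1/4}+\delta_{3/4})$. No measure satisfies \eqref{eq:C}, and $\nu$ is not even extreme.
\end{remark}

The next lemma produces the diagram from the objective.

\begin{lemma}\label{lem:price}
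Let $u$ be Lipschitz, and let $\nu$ be a solution of \eqref{eq:L} with finite support $\{x_1,\dots,x_k\}$. Then some maximum $p$ of $k$ affine functions satisfies $p=u$ on $\supp\nu$ and $\int p\dd\nu=\int p\dd\mu$.
\end{lemma}

\begin{proof}
Let $K$ be a Lipschitz constant of $u$, let $V=\int u\dd\nu$, and let $A$ be the set of $q=(q_1,\dots,q_k)\in(\R^n)^k$ with $\norm{q_i}\le K$ for all $i$. The candidates for $p$ are
\[
p_q(x)=\max_i\,\{u(x_i)+q_i\cdot(x-x_i)\},\qquad q\in A .
\]
For each decomposition $\mu=\mu_1+\dots+\mu_k$ into measures, put $m_i=\mu_i(X)$ and $b_i=\int(x-x_i)\dd\mu_i$. The resulting vectors $(m,b)$ form a nonempty, bounded, convex set $B\subseteq\R^k\times(\R^n)^k$. Define
\[
f(q;m,b)=\sum_i\big(m_iu(x_i)+q_i\cdot b_i\big).
\]

Fix $q\in A$. On $B$ we have $f=\sum_i\int[u(x_i)+q_i\cdot(x-x_i)]\dd\mu_i$. Each integrand is at most $p_q$, and we may assign every $x$ to the first index that attains $p_q(x)$. Hence
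\begin{equation}\label{eq:max}
\max_{(m,b)\in B}f(q;m,b)=\int p_q\dd\mu .
\end{equation}
Now fix $(m,b)\in B$. Here $b_i=m_i(r(\mu_i)-x_i)$ if $m_i>0$, and $b_i=0$ otherwise. Therefore
\begin{equation}\label{eq:min}
\min_{q\in A}f(q;m,b)=\sum_i\big(m_iu(x_i)-K\norm{b_i}\big)
\le\sum_{i\colon m_i>0}m_i\,u(r(\mu_i))\le V .
\end{equation}
The first inequality is the Lipschitz bound. The second follows from \eqref{eq:jensen} and the optimality of $\nu$.

By continuity, \eqref{eq:max} and the bound $\min_A f\le V$ remain valid when $B$ is replaced by its closure. The minimax theorem then gives a $q\in A$ with $\int p_q\dd\mu\le V$. The function $p=p_q$ is convex and satisfies $p(x_i)\ge u(x_i)$ for all $i$, so
\[
V=\int u\dd\nu\le\int p\dd\nu\le\int p\dd\mu\le V .
\]
Equality holds throughout, which proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $S=\supp\nu$. For a power diagram $\PP$ with potential $p$, put
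\[
M(p)=\Big\{\lambda\in F_\mu:\ \supp\lambda\subseteq S,\ \int p\dd\lambda=\int p\dd\mu\Big\}.
\]
If $\nu\in M(p)$, then $M(p)$ is exactly the set of measures satisfying \eqref{eq:C}. For fusions of $\mu$, this is Lemma~\ref{lem:cells}. That lemma also gives $S\cap T=\emptyset$, so every $\lambda$ satisfying \eqref{eq:C} is a fusion: $\lambda=\sum_P\lambda|_P\preceq\sum_P\mu|_P=\mu$.

\medskip\noindent
$(\Leftarrow)$ Since $\nu$ satisfies \eqref{eq:C}, Lemma~\ref{lem:cells} gives $\nu\in M(p)$, and hence $M(p)=\{\nu\}$. Following KMSW, take the Lipschitz function $u(x)=p(x)-\min_{y\in S}\norm{x-y}$. Every $\lambda\in F_\mu$ satisfies
\[
\int u\dd\lambda\le\int p\dd\lambda\le\int p\dd\mu ,
\]
with equality in both places if and only if $\lambda\in M(p)$. So $\nu$ is the only solution of \eqref{eq:L}.

\medskip\noindent
$(\Rightarrow)$ Let $\nu$ be the only solution of \eqref{eq:L} for a Lipschitz $u$. Take $p$ from Lemma~\ref{lem:price}, and let $\PP$ be a power diagram with potential $p$. Then $\nu\in M(p)$. Since $p=u$ on $S$, every $\lambda\in M(p)$ satisfies
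\[
\int u\dd\lambda=\int p\dd\lambda=\int p\dd\mu=\int p\dd\nu=\int u\dd\nu ,
\]
and so equals $\nu$. Thus $\nu$ is the unique measure satisfying \eqref{eq:C}.
\end{proof}

\subsection{The Gap Between Extreme and Exposed Fusions}\label{sec:gap}

KMSW show by example that a finitely supported extreme fusion need not be Lipschitz-exposed. Lemma~\ref{lem:cells} accounts for the difference. Exposure has to be certified by a single power diagram, whereas extremality may be certified by subdividing repeatedly.

To obtain true partitions, break ties in favor of the lowest index. Given a convex Borel set $Y\subseteq X$ and a power diagram as in \eqref{eq:cells}, the \emph{pieces} of $Y$ are
\[
Y_j=\{x\in Y\cap P_j:\ a_j(x)>a_l(x)\ \text{ for all }l<j\}.
\]
They are convex Borel sets, and they partition $Y$.

\begin{definition}
A \emph{hierarchical power diagram} of $Y$ is a partition obtained from $\{Y\}$ in finitely many steps, each of which replaces one element by its pieces under some power diagram.
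\end{definition}

\begin{proposition}\label{prop:hier}
Let $\mu$ be an absolutely continuous measure on $X$. A finitely supported $\nu\in F_\mu$ is extreme if and only if there is a hierarchical power diagram $\HH$ of $X$ such that, for all $H\in\HH$, $\nu|_H\preceq\mu|_H$ and $\supp(\nu|_H)$ is affinely independent.
\end{proposition}

Partitions of this kind go back to \citet{ak}. Proposition~\ref{prop:hier} is the analog for $F_\mu$ of the fixed-mass results of \citet{bourne} and \citet{whitmeyer}. It can also be read as an explicit finite-support form of Theorem~2 in \citet{wang}, and the ideas in its proof have counterparts in these papers. Wang compares a signed perturbation with the slack in the convex order, Bourne et al.\ pass to limits of normalized diagrams, and Whitmeyer argues by induction over cells. The proof in the Appendix needs no couplings and no irreducible components.

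\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Propositions~\ref{prop:extreme} and~\ref{prop:hier}}

In the two lemmas below, $\mu$ is an absolutely continuous measure of any total mass.

\begin{lemma}\label{lem:local}
Let $\nu\in F_\mu$, and let $\PP$ be a power diagram with $\nu|_P\preceq\mu|_P$ for all $P\in\PP$. Then $\nu$ is extreme in $F_\mu$ if and only if each $\nu|_P$ is extreme in $F_{\mu|_P}$.
\end{lemma}

\begin{proof}
Let $p$ be a potential of $\PP$. By Lemma~\ref{lem:cells}, $\nu=\sum_P\nu|_P$ and $\int p\dd\nu=\int p\dd\mu$. If some $\nu|_P$ is the midpoint of two distinct fusions of $\mu|_P$, adding $\nu-\nu|_P$ to both gives two distinct fusions of $\mu$ with midpoint $\nu$.

Conversely, let $\nu$ be the midpoint of distinct $\lambda,\lambda'\in F_\mu$. The numbers $\int p\dd\lambda$ and $\int p\dd\lambda'$ are at most $\int p\dd\mu$ and average to it, so both equal it. By Lemma~\ref{lem:cells}, $\lambda|_P$ and $\lambda'|_P$ are fusions of $\mu|_P$ for every $P$. Their midpoint is $\nu|_P$, and they differ for some $P$.
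\end{proof}

\begin{lemma}\label{lem:split}
Let $\nu$ be an extreme point of $F_\mu$ whose support $\{x_1,\dots,x_k\}$ is affinely dependent. Then there is a power diagram each of whose cells $P$ satisfies $\nu|_P\preceq\mu|_P$ and contains fewer than $k$ of the $x_i$.
\end{lemma}

\begin{proof}
Choose a nonzero signed measure $\sigma$ on $\supp\nu$ that integrates affine functions to zero. For small $\e>0$, the measures $\nu\pm\e\sigma$ are nonnegative and have midpoint $\nu$, so one of them is not a fusion of $\mu$. Hence some convex $\phi\colon\R^n\to\R$ satisfies
\begin{equation}\label{eq:slack}
\int\phi\dd\mu-\int\phi\dd\nu<\e\,\Big|\int\phi\dd\sigma\Big| . \tag{A1}
\end{equation}
Pick affine functions $a_i^\e\le\phi$ with $a_i^\e(x_i)=\phi(x_i)$, and let $p^\e=\max_ia_i^\e$. Then $p^\e\le\phi$, with equality on $\supp\nu$. So $p^\e$ also satisfies \eqref{eq:slack}, and $p^\e(x_i)=a_i^\e(x_i)$ for all $i$.

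Both properties survive if we subtract a common affine function from the $a_i^\e$, or multiply them by a common positive number. The $a_i^\e$ are not all equal, because both sides of \eqref{eq:slack} vanish for an affine function. We may therefore assume that $a_1^\e=0$ and $\max_i\norm{a_i^\e}=1$, for a fixed norm on the finite-dimensional space of affine functions.

Along some sequence $\e\downarrow0$, the $a_i^\e$ converge to affine functions $a_i$ that are not all equal, and $p^\e$ converges to $p=\max_ia_i$ uniformly on $X$. In the limit, $p(x_i)=a_i(x_i)$, and \eqref{eq:slack} gives $\int p\dd\mu\le\int p\dd\nu$. This is an equality because $\nu\preceq\mu$.

Each $a_i$ attains the maximum $p$ somewhere, so two of them with the same slope coincide. The distinct $a_i$ thus define a power diagram with potential $p$ and at least two cells, each containing a support point. By Lemma~\ref{lem:cells}, $\nu|_P\preceq\mu|_P$ for every cell, and no support point lies in two cells. Hence no cell contains all $k$ points.
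\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hier}]
For the sake of induction, we prove the statement for hierarchical power diagrams of any convex Borel set $Y\subseteq X$ on which both $\mu$ and $\nu$ are concentrated. If a power diagram satisfies $\nu|_{P_j}\preceq\mu|_{P_j}$ for all $j$, then $T$ is null for both measures by Lemma~\ref{lem:cells}. The pieces of $Y$ then satisfy
\begin{equation}\label{eq:pieces}
\nu|_{Y_j}=\nu|_{P_j}\qquad\text{and}\qquad\mu|_{Y_j}=\mu|_{P_j}. \tag{A2}
\end{equation}

\noindent
$(\Leftarrow)$ Use induction on the number of steps that build $\HH$. If there are none, $\supp\nu$ is affinely independent. Two fusions with midpoint $\nu$ are supported in this set and give equal integrals to affine functions, so they coincide.

Otherwise, let $p$ and $Y_1,\dots,Y_N$ be the potential and the pieces of the first step. Summing over the elements of $\HH$ inside $Y_j$ gives $\nu|_{Y_j}\preceq\mu|_{Y_j}$, and $\nu|_{Y_j}$ is extreme in $F_{\mu|_{Y_j}}$ by the induction hypothesis. Since $p$ is affine on each $Y_j$, we get $\int p\dd\nu=\int p\dd\mu$. Lemma~\ref{lem:cells} now gives $\nu|_{P_j}\preceq\mu|_{P_j}$ for all $j$. By \eqref{eq:pieces} and Lemma~\ref{lem:local}, $\nu$ is extreme.

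\medskip\noindent
$(\Rightarrow)$ Use induction on the size of $\supp\nu$. If the support is affinely independent, take $\HH=\{Y\}$. Otherwise, take the diagram from Lemma~\ref{lem:split}. By Lemma~\ref{lem:local} and \eqref{eq:pieces}, each $\nu|_{Y_j}$ is extreme in $F_{\mu|_{Y_j}}$, and it has fewer support points than $\nu$. The induction hypothesis provides a suitable hierarchical power diagram of each $Y_j$. Their union is the required diagram of $Y$.
\end{proof}

A hierarchical power diagram is a finite partition into convex sets, so Proposition~\ref{prop:extreme} follows.

\end{document}
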